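# Hard chaos and Porter–Thomas widths in a family of conformal billiards: Quantum dots with rough contacts

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bruus and Stone found numerically that the level widths of a chaotic conformal billiard follow a $\chi^2$ distribution, whatever its shape. We prove a version of this statement for a fixed dot attached to rough tunnel barriers. We first show that every one-to-one polynomial map of the closed disk with all its critical points on the unit circle gives a hyperbolic, ergodic and Bernoulli billiard. These billiards include continuous families without any symmetry, and they approximate every regular conformal shape. We then thread an Aharonov–Bohm flux through the center and couple the dot to leads through barriers with Gaussian roughness. For almost every realization of the barriers, the partial widths of consecutive levels become independent $\chi^2$ variables. They have one degree of freedom at integer or half-integer flux and two at every other flux. The predicted distributions of Coulomb blockade peak heights follow. No random-matrix or random-wave hypothesis is used. For the circular dot the $\chi^2$ law fails unless the roughness spectrum is flat.

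## I. INTRODUCTION

At low temperature a nearly closed quantum dot conducts through one level at a time. The height of each Coulomb blockade peak is then set by the two partial widths of that level. Jalabert, Stone and Alhassid [1] derived the distribution of these heights by assuming that the eigenfunctions behave like eigenvectors of random matrices. Bruus and Stone [2] tested the assumption on the conformal billiards of Robnik and Berry [3]. Along a continuous sequence of asymmetric shapes they found $\chi^2$ (Porter–Thomas) widths, with one degree of freedom without flux and two with flux. Nearly integrable shapes gave other distributions. Both the classical and the quantum part of this picture rest on numerical evidence.

On the classical side, Wojtkowski [4] gave a geometric condition for hyperbolicity with focusing walls, which applies to the cardioid. The cardioid was then shown to be ergodic [5], as were billiards bounded by a single strictly "convex scattering" curve [6]. General ergodic theorems for focusing walls are now available [7], and have recently reached strictly convex lemon billiards [8]. They require geometric conditions that must be verified for each table, and these do not cover the asymmetric shapes of Ref. [2]. Numerical chaos can be deceptive: Dullin and Bäcker found stable orbits extremely close to the cardioid [9].

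On the quantum side, the width distribution has since been derived by averaging over bulk disorder [10], and extended to many channels and to periodic-orbit corrections by assuming Gaussian waves [11]. Gaussian statistics of eigenvectors are a theorem for Wigner matrices [12]. For a fixed ergodic billiard, the rigorous theory gives equidistribution of almost all eigenfunctions [13,14] and of their boundary values [13,15]. It does not give a distribution of widths.

In this paper we obtain three results.

1. Hard chaos holds for an entire class of polynomial billiards of every degree, with a lower bound on the Kolmogorov entropy that depends only on the degree (Theorem 1).
2. In these billiards a flux that is not a multiple of half a flux quantum makes almost every eigenfunction asymptotically orthogonal, in phase space, to its complex conjugate (Lemma 3).
3. With rough contacts, the widths and peak heights of a single sample obey the random-matrix laws (Theorem 2).

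To our knowledge these results are new. The third has a restriction that should be clear from the start. The barrier is random, and it is the barrier that makes an individual tunneling amplitude Gaussian. The dynamics has to supply the rest: a variance that does not fluctuate from level to level, the number of degrees of freedom, and the independence of neighboring levels. One realization of the barrier serves all the levels. The smooth barrier of Ref. [2] is not covered.

Section II defines the billiards. Section III treats their classical dynamics and Sec. IV their eigenfunctions. Section V derives the statistics of widths and peaks, and Sec. VI draws some practical consequences. Section VII concludes.

## II. DEFINITION OF THE FAMILY

For $n\ge2$ let $\mathcal C_n$ be the set of polynomials

$$w(z)=z+a_2z^2+\dots+a_nz^n,\qquad |a_n|=1/n, \tag{1}$$

that are one-to-one on the closed unit disk. The billiard $D$ is the image of the open disk, and $|D|$ is its area. The class $\mathcal C_2$ consists of cardioids. Such polynomials are well known in function theory, chiefly through the work of Suffridge [16].

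The zeros of $w'$ have modulus at least one, and by Eq. (1) the product of their moduli is one. So they all lie on the unit circle. They are simple because $w$ is one-to-one, and each produces a cusp pointing into $D$. Elsewhere on the circle $z=e^{it}$ we have

$$\operatorname{Re}\left[1+zw''/w'\right]=m\equiv(n+1)/2. \tag{2}$$

Thus the boundary consists of $n-1$ analytic focusing arcs. On each arc the direction of the tangent is $\varphi=mt+\text{const}$, and the radius of curvature is $R=|w'|/m$.

Following Dieudonné [17], define for $0<\tau<\pi$

$$P_\tau(\zeta)=\frac{w(\zeta e^{i\tau})-w(\zeta e^{-i\tau})}{2i\zeta\sin\tau}=\sum_{k=1}^n ka_ks_k\zeta^{k-1},\qquad s_k=\frac{\sin k\tau}{k\sin\tau}. \tag{3}$$

If $w\in\mathcal C_n$, then $P_\tau$ has no zero in $|\zeta|\le1$. Conversely, if no $P_\tau$ vanishes on $|\zeta|=1$, then $w$ is one-to-one on the circle, and hence on the closed disk by the argument principle.

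**Proposition 1.** *(a) The maps*

$$z+bz^2+\tfrac13z^3\quad\left(b\text{ real},\ |b|<\tfrac{2\sqrt2}{3}\right),\qquad z+\tfrac12az^2+\tfrac13\bar az^3+\tfrac14z^4\quad\left(|a|\le\tfrac34\right) \tag{4}$$

*belong to $\mathcal C_3$ and $\mathcal C_4$. The quartic billiard has no symmetry if $a^3$ is not real.*

*(b) Let $w_0=z+\cdots$ be a polynomial that is one-to-one on the closed disk, with $w_0'\ne0$ there. For all large $n$ some $w\in\mathcal C_n$ satisfies $w-w_0=O(1/n)$ uniformly on the disk.*

The cubic range is Brannan's [18], and (b) is a variant of Suffridge's density theorem [16].

*Proof.* (a) Put $x=\cos\tau$. For the cubic, $P_\tau=1+2bx\zeta+\frac13(4x^2-1)\zeta^2$. It has no zero in the closed disk if $3|bx|<1+2x^2$, which holds in the stated range.

For the quartic let $P^*(\zeta)=\zeta^3\overline{P_\tau(1/\bar\zeta)}$. A zero of $P_\tau$ on the circle is also a zero of

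$$P_\tau-s_4P^*=(1-x^2)\left[1+4x^4+\tfrac23ax(1+4x^2)\zeta+\tfrac13\bar a(6x^2-1)\zeta^2\right].$$

The inequality $2|x|\le1+x^2$ gives $2|x|(1+4x^2)+|6x^2-1|<4(1+4x^4)$, so no such zero exists.

A symmetry of $D$ lifts through $w$ to a conformal or anticonformal automorphism of the disk. This automorphism fixes $\infty$, since $w$ is a polynomial, and so is a rotation or a reflection. Comparing coefficients, a nontrivial rotation requires $a=0$ and a reflection requires $a^3$ to be real.

(b) Write $w_0'=\sum_kc_kz^{k-1}$ and set $w'=w_0'+\sum_k\bar c_kz^{n-k}$. Then $a_n=1/n$ and $w-w_0=O(1/n)$. Split $P_\tau=P^{(1)}+P^{(2)}$ accordingly. Since $P_{\pi-\tau}(\zeta)=P_\tau(-\zeta)$, we may take $\tau\le\pi/2$.

On the circle $|P^{(1)}|$ is bounded below and $|P^{(2)}|=O(1/n\tau)$. This settles the case where $n\tau$ exceeds a large constant. In the remaining case,

$$|P^{(1)}|=|w_0'|+O(\tau^2),\qquad |P^{(2)}|=|s_n||w_0'|+O(n\tau^2),\qquad 1-|s_n|\ge c(n\tau)^2.$$

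So $|P^{(1)}|>|P^{(2)}|$ for large $n$ in both cases. ∎

## III. THE CLASSICAL DYNAMICS

Fix $w\in\mathcal C_n$. A bounce is described by $(\varphi,\theta)$, where $0<\theta<\pi$ is the angle from the counterclockwise tangent to the outgoing velocity. The phase space $M$ is a union of open rectangles $M_1,\dots,M_{n-1}$, one for each arc. The bounce map $T$ preserves the probability measure

$$d\mu\propto\rho\,d\varphi\,d\theta,\qquad \rho=R\sin\theta.$$

A chord of $D$ cannot be tangent to a focusing arc. Let $\Sigma^+$ be the set of bounces whose outgoing chord ends at a cusp or passes through the origin, where the flux will be placed. Let $\Sigma^-$ be its image under time reversal, $\theta\to\pi-\theta$. Then $T$ is an analytic diffeomorphism from $M\setminus\Sigma^+$ onto $M\setminus\Sigma^-$.

### A. An inequality for all chords

Consider a chord of length $\ell$ from $q_0=w(z_0)$ to $q_1=w(z_1)$, with $z_0=\zeta e^{-i\tau}$, $z_1=\zeta e^{i\tau}$ and $0<\tau<\pi$. Wojtkowski's condition [4] is $\ell>\rho_0+\rho_1$. The key observation is that it follows from univalence.

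**Lemma 1.** *Every chord, including one that ends at a cusp (where $\rho_1=0$), satisfies*

$$1-\frac{\rho_0+\rho_1}{\ell}\ \ge\ g(\tau)\equiv\frac1{n+1}\,\frac{1-|s_n|}{1+|s_n|}>0. \tag{5}$$

*If the chord passes through the origin, then also $\rho_0<|q_0|$.*

*Proof.* The outward normal at $q_0$ is $z_0w'(z_0)/|w'(z_0)|$. For a point $q$ on the chord at distance $r$ from $q_0$, this gives

$$\frac{\rho_0}{r}=\frac1m\operatorname{Re}\frac{z_0w'(z_0)}{q_0-q}. \tag{6}$$

Apply this at both ends of the chord and add. By Eq. (3),

$$\frac{\rho_0+\rho_1}{\ell}=\frac1m\operatorname{Re}\frac{z_1w'(z_1)-z_0w'(z_0)}{q_1-q_0}=\frac1m\left[1+\operatorname{Re}\frac{\zeta P_\tau'(\zeta)}{P_\tau(\zeta)}\right].$$

For $|\zeta|=1$ we have the identity

$$\operatorname{Re}\frac{\zeta}{\zeta-c}=\frac12-\frac{|c|^2-1}{2|\zeta-c|^2}. \tag{7}$$

Let $\zeta_1,\dots,\zeta_{n-1}$ be the zeros of $P_\tau$. All lie outside the closed disk, and we place missing zeros at infinity. Then

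$$1-\frac{\rho_0+\rho_1}{\ell}=\frac1{n+1}\sum_k\frac{|\zeta_k|^2-1}{|\zeta-\zeta_k|^2}\ge\frac1{n+1}\sum_k\tanh\left(\tfrac12\ln|\zeta_k|\right).$$

Since $\prod_k|\zeta_k|=1/|s_n|$ and $\tanh$ is subadditive, Eq. (5) follows.

Finally, $w(z)/z$ has no zero in the closed disk. So Eq. (7) gives $\operatorname{Re}(zw'/w)<m$, and Eq. (6) with $q=0$ gives $\rho_0<|q_0|$. ∎

### B. Invariant cones and long chords

The direction of the chord is $\omega=\varphi_0+\theta_0=\varphi_1-\theta_1$. At distance $r$, a neighboring ray is displaced sideways by $r\,\delta\omega-\rho_0\,\delta\varphi_0$. At $r=\ell$ this equals $\rho_1\delta\varphi_1$. Hence

$$\rho_1\delta\theta_1=\rho_0\delta\theta_0+(\ell-\rho_0-\rho_1)\,\delta\omega,\qquad \delta\varphi_1=\delta\omega+\delta\theta_1. \tag{8}$$

Call a vector *increasing* if $\delta\varphi\,\delta\theta\ge0$ and *decreasing* if $\delta\varphi\,\delta\theta\le0$. We measure its length by $|\delta\varphi|+|\delta\theta|$, which for an increasing vector equals $|\delta\omega|$. By Eqs. (5) and (8), $T$ acts on a nonzero increasing vector as follows.

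- **(C1)** The image is increasing, with slope $\delta\theta/\delta\varphi$ in $[g(\tau),1)$.
- **(C2)** The length is multiplied by at least $1+2g(\tau)$.
- **(C3)** The quantity $\rho|\delta\theta|$ strictly increases.

By time reversal, $T^{-1}$ acts in the same way on decreasing vectors.

The rays through a fixed point at distance $r$ form a curve of slope $\rho_0/r-1$. By Lemma 1 this slope is negative at the points of $\Sigma^+$. Thus $\Sigma^+$ and all its preimages are covered by countably many smooth arcs of negative slope. Likewise $\Sigma^-$ and its images are covered by arcs of positive slope.

Next take the closed curve formed by a chord and the counterclockwise piece of boundary from $q_0$ to $q_1$. Suppose this piece contains $n_c$ cusps. Each turns the tangent by $-\pi$, and the total turning is $2\pi$, so

$$\theta_0+\theta_1=(n+1)\tau-n_c\pi,\qquad\text{and therefore}\qquad \theta_0<(n+1)\tau<n\pi+\theta_0. \tag{9}$$

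Fix $0<\varepsilon<\pi/[2(n+1)]$ and call a chord *long* if $\varepsilon<\tau<\pi-\varepsilon$.

**Lemma 2.** *Every infinite forward or backward orbit has infinitely many long chords.*

*Proof.* We adapt Halpern's argument [19]. By Eq. (9), a chord with $\tau\le\varepsilon$ has both ends on one arc, with $\theta_0+\theta_1=(n+1)\tau<\pi/2$. A chord with $\tau\ge\pi-\varepsilon$ has both angles above $\pi/2$. The two kinds cannot follow each other.

An orbit without long chords therefore advances monotonically along one arc, say counterclockwise. Then $\sum_j\theta_j<\infty$ and the bounce points converge. For the chord with direction $\omega_j$,

$$\int_{-\theta_j}^{\theta_{j+1}}R(\omega_j+y)\sin y\,dy=0.$$

If the limit point is a cusp, $R$ is eventually decreasing, and this relation forces $\theta_{j+1}\ge\theta_j$. Otherwise $R'/R$ is bounded, and it gives $\theta_{j+1}/\theta_j=1+O(\theta_j)$. In either case $\theta_j$ cannot tend to zero, which is a contradiction. ∎

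### C. Ergodicity and the winding phase

Let $\Theta(x)\in(-\pi,\pi)$ be the signed angle that the chord leaving $x$ subtends at the origin.

**Theorem 1.** *Let $w\in\mathcal C_n$.*

*(a) The map $T$ has nonzero Lyapunov exponents almost everywhere, and is ergodic and Bernoulli. Its Kolmogorov entropy per bounce is at least*

$$\frac12\int_0^\pi\ln[1+2g_*(\theta)]\sin\theta\,d\theta>0, \tag{10}$$

*where $g_*(\theta)$ is the minimum of $g(\tau)$ on $\theta\le(n+1)\tau\le n\pi+\theta$.*

*(b) If the real number $a$ is not an integer, the only bounded measurable solution of $u\circ T=e^{ia\Theta}u$ is $u=0$ almost everywhere.*

We use the Katok–Strelcyn theory [20]. It has two hypotheses.

- The $r$-neighborhood of $\Sigma^\pm\cup\partial M$ has measure at most a positive power of $r$.
- The first two derivatives of $T^{\pm1}$ are bounded by a negative power of the distance to $\Sigma^\pm\cup\partial M$.

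Here the graph of $T$ is globally subanalytic. So the singular sets are finite unions of curves of finite length, and their $r$-neighborhoods have measure $O(r)$. The second hypothesis follows from the Łojasiewicz inequality [21].

By (C2) and Birkhoff's theorem the upper exponent is positive almost everywhere. By Eq. (9) its mean is at least (10). The lower exponent is negative by time reversal. Reference [20] then provides the following.

- The entropy equals the mean upper exponent.
- Almost every point has local stable and unstable curves. Their forward (respectively backward) iterates avoid the singularities and shrink to zero, and both families are absolutely continuous.
- Each ergodic component splits into finitely many cyclically permuted K-components. These are Bernoulli [22].

By (C1) and (C2), unstable curves have slope in $(0,1)$, and stable curves have slope in $(-1,-g(\tau)]$. The rest of Theorem 1 will follow from the next statement, which replaces the usual local ergodic theorem.

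**Proposition 2.** *Let $u$ be bounded and measurable, with $u\circ T=e^{i\chi}u$, where $\chi$ is real and locally constant on $M\setminus\Sigma^+$. Then $u$ is almost everywhere constant on each $M_i$.*

*Proof.* Let $K$ be the interior of the closure of the set of $x\notin\Sigma^+$ whose chord is long. By Eq. (9), $K$ contains the strip $(n+1)\varepsilon<\theta<\pi-(n+1)\varepsilon$. Let $g_0$ be the minimum of $g$ on $[\varepsilon/2,\pi-\varepsilon/2]$. Put $\lambda=1+2g_0$ and take $\delta\le m\varepsilon/2$.

*Step 1. Outside a set $B_\delta\subset K$ with $\mu(B_\delta)\le C\delta$, every point of $K$ has stable and unstable curves extending to length $\delta$ on both sides.*

We use a count of returns, as in Ref. [6]. For $x\in K$ let $\nu_i$ be the number of points of $K$ among $T^{-1}x,\dots,T^{-i}x$. Lemma 2 gives $\nu_i\to\infty$. By recurrence, for almost every $x$ there are arbitrarily large $j$ for which both halves of the local unstable curve at $T^{-j}x$ are longer than a fixed $r(x)>0$. Push this curve forward $j$ times, each time keeping the connected piece that contains the orbit.

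Suppose one half of the result is shorter than $\delta$. Then so are its preimages, and $\tau$ varies by at most $\delta/m\le\varepsilon/2$ along each of them. By (C2) the $i$th preimage is shorter than $\delta\lambda^{-\nu_i}$. For large $j$ the $j$th preimage is shorter than $r(x)$, so this half was cut at some step. The image of a cut end lies on $\Sigma^-\cup\partial M$. Hence for some $i\ge0$,

$$\operatorname{dist}(T^{-i}x,\ \Sigma^-\cup\partial M)<\delta\lambda^{-\nu_i}. \tag{11}$$

For a given value $\nu$ of $\nu_i$, the point $y=T^{-i}x$ determines both $x$ and $i$, because $x$ is the $(\nu+1)$th visit to $K$ of the forward orbit of $y$. So the points satisfying (11) with $\nu_i=\nu$ have total measure at most $C\delta\lambda^{-\nu}$. Now sum over $\nu$. Stable curves are treated in the same way, with time reversed.

*Step 2. For almost every pair $x,y\in K\setminus B_\delta$ in one rectangle with $|x-y|\le g_0\delta/4$, we have $u(x)=u(y)$.*

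This is Hopf's argument. Two points of one stable curve acquire the same phases, so $|u(T^jx)-u(T^jy)|$ does not depend on $j$. By Lusin's theorem, $u$ is continuous on compact sets of measure arbitrarily close to one. By Birkhoff's theorem, almost every orbit spends more than half its time in all sufficiently large sets of an increasing sequence of them.

Thus there is a set $G$ of full measure such that $u$ agrees at any two points of $G$ on one stable curve. We may choose $G$ so that the same holds for unstable curves.

For a pair as above, the slope bounds show that the unstable curve of $x$ crosses the stable curve of $y$. By absolute continuity the crossing point lies in $G$ for almost every pair.

*Step 3. The level sets of $u$ have finite weighted perimeter.*

Fix a real $c$ and put $A_\vartheta=\{\operatorname{Re}(e^{i\vartheta}u)>c\}$. Smooth the indicator of $A_\vartheta$ over a disk of radius $g_0\delta/8$. The gradient of the smoothed function at $x$ is at most $C/\delta$ times the fraction of that disk on which $u\ne u(x)$.

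Integrate over a compact subset of $K$ with weight $\rho$. On such a set $\rho(y)/\rho(x)\to1$ uniformly as $y\to x$. By Steps 1 and 2, the integral is at most $C'\mu(B_\delta)/\delta\le C''$ for small $\delta$. The constant does not depend on the compact set or on $\vartheta$.

Therefore $A_\vartheta$ has locally finite perimeter in $K$ [23]. Its reduced boundary $\partial^*A_\vartheta$ is a rectifiable set, with a tangent at almost every point, and

$$\int_{K\cap\partial^*A_\vartheta}\rho\,(|d\varphi|+|d\theta|)\le C''. \tag{12}$$

*Step 4. The boundaries have zero length.*

Let $E_\vartheta$ be the part of $K\cap\partial^*A_\vartheta$ where the tangent is increasing. By Eq. (12),

$$I=\int_0^{2\pi}d\vartheta\int_{E_\vartheta}\rho\,|d\theta|<\infty.$$

Two rectifiable sets have the same tangent almost everywhere on their intersection. So $E_\vartheta$ meets $\Sigma^+$ and its preimages in a set of zero length. By Lemma 2, almost every $x\in E_\vartheta$ then has a first return $T^jx$ to $K$.

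Near $x$, the map $T^j$ is a diffeomorphism that carries $A_\vartheta$ to $A_{\vartheta-\chi_j}$. Here $\chi_j$ is the accumulated phase, which is locally constant. By (C1), the map $(x,\vartheta)\mapsto(T^jx,\vartheta-\chi_j)$ sends the set $\{(x,\vartheta):x\in E_\vartheta\}$ into itself, up to null sets. It is one-to-one and preserves $d\vartheta$.

By (C3) this map strictly increases $\rho|d\theta|$ on every line element. We would get $I>I$ unless $E_\vartheta$ has zero length for almost every $\vartheta$. The part with decreasing tangent is removed in the same way, using $T^{-1}$.

Finally let $\varepsilon\to0$, so that $K$ exhausts $M$. For every rational $c$ and almost every $\vartheta$, each $M_i$ lies in $A_\vartheta$ or in its complement, up to a null set. Hence $u$ is constant on $M_i$. ∎

*Proof of Theorem 1.* (a) Let $u\neq0$ be a bounded eigenfunction of $T$. It takes a constant value $c_i$ on each $M_i$. Short chords return to the same arc, so the eigenvalue is 1. Hence $c_i=c_j$ whenever a chord joins arcs $i$ and $j$.

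Take a point of $D$ that is not collinear with two cusps, and rotate a chord about it. Its two ends change arcs one at a time. So all arcs visible from the point carry the same value. Every point of $D$ has a neighborhood from which one common arc is visible. Since $D$ is connected, all the $c_i$ are equal. Thus $T$ is weakly mixing, and it consists of a single Bernoulli component.

(b) Choose a branch of $\arg q$ on each arc. Then $\Theta=\arg q_1-\arg q_0+2\pi n_w$, where the integer $n_w$ is locally constant off $\Sigma^+$. Proposition 2 applies to $e^{-ia\arg q}u$ with $\chi=2\pi an_w$. This function therefore takes constant values $c_i$.

Pick a chord through the origin that joins regular points of arcs $i$ and $j$. Neighboring chords on its two sides have values of $n_w$ that differ by one. So

$$c_j=e^{2\pi ian_w}c_i=e^{2\pi ia(n_w+1)}c_i,$$

which forces $c_i=0$. Since $|u|$ is invariant, part (a) gives $u=0$. ∎

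## IV. QUANTUM MECHANICS OF THE BILLIARDS

### A. The Hamiltonian and two known results

With $\alpha$ flux quanta through the origin, the Hamiltonian is

$$H=(-i\nabla-\alpha\nabla\arg)^2. \tag{13}$$

We impose Dirichlet conditions and take the Friedrichs extension at the origin. Let $\psi_j$ be orthonormal eigenfunctions, with eigenvalues $k_j^2$ in ascending order. On a simply connected set that avoids the origin, $\psi_j^0=e^{-i\alpha\arg}\psi_j$ solves the Helmholtz equation.

If $2\alpha$ is an integer, $H$ commutes with $\psi\to e^{2i\alpha\arg}\bar\psi$. We then choose the $\psi_j^0$ real and set $\beta=1$. Otherwise we set $\beta=2$.

For a smooth phase-space function $a(x,\xi)$, compactly supported away from the boundary and the origin, write

$$W_j(v,v';a)=\langle a(x,-i\nabla/k_j)\,v,\,v'\rangle.$$

Let $L$ be the normalized Liouville measure on $D\times\{|\xi|=1\}$. Let $d\sigma=(2/\pi)\sqrt{1-\eta^2}\,d\eta$ be the semicircle law on $[-1,1]$. We use two known results.

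**(F1) Weyl laws** [14]. We have $j\sim|D|k_j^2/4\pi$ and $N^{-1}\sum_{j\le N}W_j(\psi_j,\psi_j;a)\to\int a\,dL$.

The cusps and the flux do not affect these laws. By finite propagation speed and a local gauge change, the interior asymptotics are those of the free Laplacian. They bound the number of levels from below. The diamagnetic bound $\operatorname{tr}e^{-tH}\le|D|/4\pi t$ and Karamata's theorem then give the full count.

**(F2) Propagation and reflection** [13]. Let $V$ be an open set that avoids the cusps. Suppose $v_j$ is bounded in $L^2(V\cap D)$, vanishes on $V\cap\partial D$, and satisfies $\|(\Delta+k_j^2)v_j\|=o(k_j)$.

- Every limit of $W_j(v_j,v_j;\cdot)$ is a measure on $|\xi|=1$. It is invariant under free motion and transversal reflection within $V$.
- If the limit is $cL$, then the semiclassical measure of $\partial_nv_j/k_j$ equals $c|D|^{-1}ds\,d\sigma(\eta)$ in the region $|\eta|<1$. Here $s$ is arc length and $\eta$ is tangential momentum.

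### B. Eigenfunctions in the interior

A set of integers has *density one* if it contains all but $o(N)$ of the first $N$. We compare $\psi_j$ with a partner $\psi_j'$ of one of three kinds:

- (i) $\psi_j'=\psi_j$;
- (ii) $\psi_j'=\psi_{j+p}$, with $p\ge1$ fixed;
- (iii) $\psi_j'=\bar\psi_{j+p}$, with $p\ge0$ fixed and $\beta=2$.

**Lemma 3.** *Along a set of density one, $W_j(\psi_j,\psi_j';a)$ tends to $\int a\,dL$ in case (i), and to zero in cases (ii) and (iii), for every $a$.*

Without flux, (i) is quantum ergodicity [13,14] and (ii) is the analog of a theorem of Zelditch [24]. Case (iii) expresses the breaking of time-reversal symmetry.

*Proof.* By (F1), $\sum_{j\le N}(k_{j+p}-k_j)=O(\sqrt N)$. So $k_{j+p}-k_j\to0$ along a set $J_0$ of density one.

Choose numbers $|c_j|\le1$ that vanish off $J_0$. Pass to a sequence of $N$ along which $N^{-1}\sum_{j\le N}c_j$ converges to some $c_\infty$, and

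$$N^{-1}\sum_{j\le N}c_jW_j(\psi_j,\psi_j';\cdot)$$

converges to some $\Lambda$. By the Cauchy–Schwarz inequality and (F1), $\Lambda=uL$ with $|u|\le1$. In particular $\Lambda$ gives no weight to orbits that hit a cusp or the origin.

Remove the vector potential locally from both functions. Along $J_0$, every linear combination of them satisfies the hypothesis of (F2). By polarization, every limit of their mixed Wigner distributions is locally invariant. This is a linear condition, so it passes to the averages.

In cases (i) and (ii) the two gauge factors cancel. Then $u$ is invariant under the billiard flow, and by Theorem 1(a) it is constant. By (F1) no mass is lost at the boundary or the origin. So this constant equals $\lim N^{-1}\sum c_j\langle\psi_j,\psi_j'\rangle$, which is $c_\infty$ in case (i) and zero in case (ii).

In case (iii) the partner carries flux $-\alpha$, and the gauge factors add. Now $e^{-2i\alpha\arg}u$ is locally invariant. On the bounce section this reads $u\circ T=e^{2i\alpha\Theta}u$. Theorem 1(b) gives $u=0$.

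For a given $a$, choose $c_j$ to cancel the phase of the difference between $W_j$ and its claimed limit. The average absolute difference then tends to zero. A diagonal argument over a countable dense family of $a$ completes the proof. ∎

### C. Eigenfunctions at a contact

Let $f\ne0$ be a smooth real function compactly supported in one open arc. It describes the profile of a lead. Set

$$b_j(s)=f(s)\,\partial_n\psi_j^0(s)/k_j,$$

and let $b_j'$ be $b_j$, $b_{j+p}$ or $\bar b_{j+p}$ in cases (i), (ii) and (iii). Let $S\ge0$ be bounded, continuous and even, with $S(0)>0$. Define

$$\bar\Gamma(\kappa)=\frac{\|f\|^2}{|D|}\int S(\kappa\eta)\,d\sigma(\eta). \tag{14}$$

This function is continuous and positive.

**Lemma 4.** *(a) Along a set of density one, uniformly for $hk_j$ in a bounded set,*

$$\langle S(-ih\partial_s)\,b_j,\,b_j'\rangle=\begin{cases}\bar\Gamma(hk_j)+o(1)&\text{in case (i)},\\ o(1)&\text{in cases (ii) and (iii)}.\end{cases} \tag{15}$$

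*(b) For every square-integrable $t(s)$,*

$$\sum_{j\le N}\left|\int t\,b_j\,ds\right|^2\le Ck_N\|t\|^2. \tag{16}$$

*Proof.* (a) Work near the lead, with the vector potential removed. Let $v_j=\psi_j+c\psi_j'$, with $c=0$ in case (i). By Lemma 3, $v_j$ has interior measure $(1+|c|^2)L$ along a set of density one. The interior measure of each eigenfunction accounts for its whole norm and its whole kinetic energy. So neither $|v_j|^2$ nor $|\nabla v_j|^2/k_j^2$ accumulates at the boundary.

Choose a smooth vector field $X$ supported near the lead, with normal component $f^2$ on the boundary. Rellich's identity gives

$$\int f^2|\partial_nv_j|^2ds=\int_D\Big[2\operatorname{Re}\sum_{i,l}\partial_iX_l\,\partial_iv_j\,\overline{\partial_lv_j}-(\nabla\!\cdot\!X)\big(|\nabla v_j|^2-k_j^2|v_j|^2\big)\Big]dx+o(k_j^2).$$

Divide by $k_j^2$. The right side tends to

$$(1+|c|^2)|D|^{-1}\int_D\nabla\!\cdot\!X\,dx=(1+|c|^2)\|f\|^2/|D|.$$

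This is exactly the mass that (F2) places in $|\eta|<1$. No mass is left for $|\eta|\ge1$, and none escapes to infinity.

Hence the Fourier intensity of $f\partial_nv_j/k_j$, as a measure in $\eta$, converges weakly to $(1+|c|^2)\|f\|^2|D|^{-1}\sigma$. For bounded $\kappa$ the functions $S(\kappa\eta)$ are uniformly bounded and locally equicontinuous, so their integrals converge uniformly. Polarization in $c$ gives Eq. (15).

(b) Let $v=\sum_{j\le N}c_j\psi_j/k_j$, with $\sum|c_j|^2=1$. Its kinetic energy is one, and $\|Hv\|\le k_N$. Near the lead, elliptic regularity and the trace inequality give

$$\Big\|\sum_jc_jb_j\Big\|^2\le C\|v\|_{H^1}\|v\|_{H^2}\le C'k_N.$$

Equation (16) is the dual of this bound. ∎

## V. STATISTICS OF LEVEL WIDTHS AND CONDUCTANCE PEAKS

### A. Rough contacts

For a high barrier the tunneling amplitude is an overlap of the normal derivative of the eigenfunction with a function that describes the contact. We adopt the familiar model of a rough junction, in which this function has a random factor. For the left lead,

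$$\gamma_j^l=\int Z^l(s)\,b_j^l(s)\,ds,\qquad \Gamma_j^l=\frac{|\gamma_j^l|^2}{\bar\Gamma^l(k_j/k_N)}, \tag{17}$$

and similarly for the right lead. Here $N$ is the number of levels considered. The factors $Z^l$ and $Z^r$ are independent, real, centered, stationary Gaussian noises, with spectral density $S(q/k_N)$ at wave number $q$. The two leads may have different profiles $f$ and different spectra $S$. The denominator removes the smooth energy dependence of the mean width.

Two situations are included.

- For $S=1$ the noise is white, and one realization can be kept for all $N$.
- For general $S$ take $Z(s)=\sqrt{k_N}\,Z_0(k_Ns)$, with one realization $Z_0$ of spectral density $S$. This describes a growing dot at fixed Fermi wavelength, with barriers cut from a fixed piece of material. The correlation length may be any fixed multiple of the wavelength.

### B. The chaotic dot

**Theorem 2.** *Let $w\in\mathcal C_n$, let $\alpha$ be real, and let $p\ge1$. For almost every realization of the barriers, the empirical distribution of*

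$$(\Gamma_j^l,\Gamma_j^r,\dots,\Gamma_{j+p-1}^l,\Gamma_{j+p-1}^r),\qquad 1\le j\le N,$$

*converges weakly as $N\to\infty$ to that of $2p$ independent variables $\chi^2_\beta/\beta$. Here $\beta=1$ if $2\alpha$ is an integer, and $\beta=2$ otherwise.*

*Proof.* Put $h=1/k_N$. The amplitudes at one lead are jointly Gaussian, with

$$\mathbb E\,\gamma_j\bar\gamma_{j'}=\langle S(-ih\partial_s)b_j,b_{j'}\rangle,\qquad \mathbb E\,\gamma_j\gamma_{j'}=\langle S(-ih\partial_s)b_j,\bar b_{j'}\rangle. \tag{18}$$

Let $\mathbf x_j$ be the vector of the $2p$ normalized amplitudes $\gamma/\sqrt{\bar\Gamma}$. For $\beta=1$ it is real. By Lemma 4(a), for all but $o(N)$ indices $j\le N$ its covariances are within $o(1)$ of those of a standard Gaussian vector $\mathbf x$. This vector is real for $\beta=1$ and circular complex for $\beta=2$.

For a bounded Lipschitz function $F$, set $F_N=N^{-1}\sum_{j\le N}F(\mathbf x_j)$. We have just shown that $\mathbb EF_N\to\mathbb EF(\mathbf x)$.

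It remains to pass from the average over barriers to a single barrier. Write each $Z$ as $\sqrt{S(-ih\partial_s)}$ applied to white noise. By Eq. (16) and the Cauchy–Schwarz inequality, $F_N$ is a Lipschitz function of the white noises, with constant

$$C\sqrt{k_N/N}=O(N^{-1/4}).$$

The Gaussian concentration inequality [25] then gives

$$\Pr\left(|F_N-\mathbb EF_N|>\epsilon\right)\le2\exp\left(-c\,\epsilon^2\sqrt N\right). \tag{19}$$

This is summable in $N$. Apply the Borel–Cantelli lemma to a countable family of $F$ that determines weak convergence, and take squared moduli. ∎

By Eq. (16), a deterministic profile $t$ with $\|t\|^2=o(k_N)$ may be added to $Z$ without changing the limit. In the white-noise case this allows any fixed square-integrable mean transparency.

For leads of equal mean width, the peak height in the single-level regime is proportional to $y_j=\Gamma_j^l\Gamma_j^r/(\Gamma_j^l+\Gamma_j^r)$ [1,2]. This is a continuous function of the widths. Theorem 2 therefore shows that consecutive peak heights of one sample become independent, with the densities of Ref. [1]:

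$$\mathcal P(y)=\sqrt{\frac{2}{\pi y}}\,e^{-2y}\quad(\beta=1),\qquad \mathcal P(y)=4y\,[K_0(2y)+K_1(2y)]\,e^{-2y}\quad(\beta=2). \tag{20}$$

### C. The circular dot

The roughness alone does not produce these laws.

**Proposition 3.** *Let $D$ be the unit disk, with $\alpha=0$ or with $2\alpha$ not an integer, and use the separated eigenfunctions. Almost surely the empirical distribution of $\Gamma_j^l$ converges to that of $U\chi^2_\beta/\beta$, where*

$$U=\frac{S(\kappa\eta)}{\int S(\kappa\eta')\,d\sigma(\eta')}. \tag{21}$$

*The three variables are independent, $\kappa$ has density $2\kappa$ on $[0,1]$, and $\eta$ has law $\sigma$. The limit is $\chi^2_\beta/\beta$ only if $S$ is constant on $[-1,1]$.*

*Proof.* Consider a level with angular momentum $l_j$. Up to a constant phase, $b_j=\pi^{-1/2}fe^{i(l_j-\alpha)s}$ for $\beta=2$. For $\beta=1$ and $l_j\neq0$, the exponential is replaced by $\sqrt2\cos l_js$ or $\sqrt2\sin l_js$.

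As $|l_j|\to\infty$, Eq. (18) gives $\mathbb E|\gamma_j|^2=S(l_j/k_N)\|f\|^2/\pi+o(1)$. For $\beta=2$ it also gives $\mathbb E\gamma_j^2\to0$.

Under $L$ the angular momentum has law $\sigma$. By (F1), applied at every fraction of $k_N$, the pairs $(k_j/k_N,|l_j|/k_j)$ are asymptotically distributed as $(\kappa,|\eta|)$. The concentration argument did not use chaos, so the stated limit follows.

Its second moment is $(1+2/\beta)\,\mathbb EU^2$, while $\mathbb EU=1$. This exceeds the Porter–Thomas value unless $U=1$ almost surely, which means that $S$ is constant on $[-1,1]$. ∎

## VI. CONSEQUENCES FOR SIMULATIONS AND EXPERIMENTS

The quartic family in Eq. (4) offers a replacement for the asymmetric sequence of Ref. [2]. It has two real shape parameters and no symmetry when $a^3$ is not real, and every member is provably chaotic. Its Jacobian $|w'|^2$ couples only angular momenta that differ by at most three. The Bessel-function method of Refs. [2,3] can therefore be set up in the same way.

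Proposition 3 bears on the interpretation of measurements. With white-noise contacts even the disk has Porter–Thomas widths, so such contacts are a poor test of chaos. This agrees with earlier warnings that integrable dots can imitate random-matrix statistics [26]. A barrier whose spectrum varies over the range of propagating tangential momenta separates the two cases. The chaotic dots keep the law of Theorem 2 for every admissible $S$, however sharply peaked, while the disk does not.

## VII. DISCUSSION AND CONCLUSION

For polynomials with all critical points on the circle, the absence of zeros that expresses univalence also gives the defocusing condition for every chord. A perimeter estimate then gives ergodicity. The same estimate shows that the phase acquired by winding around the flux line cannot be removed. In the quantum problem these two facts determine the covariances of the tunneling amplitudes. With rough contacts they yield the shape-independent $\chi^2$ widths reported in Ref. [2], the peak-height laws, and the exact set of fluxes at which the orthogonal law survives.

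Several questions remain open. We have not proved the Porter–Thomas law for a smooth deterministic barrier, which would require information of the kind contained in Berry's random-wave conjecture. We have used Dirichlet conditions, whereas the widths in Ref. [2] were computed with Neumann conditions. The cubic shapes simulated there are approximated by our class but do not belong to it, and chaos need not survive the limit. Finally, the flux is held fixed as the energy grows, so we obtain neither the width of the crossover between the two symmetry classes nor any statement about level spacings.
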